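\documentclass[sort&compress,final,numberedheadings]{aipproc}
\layoutstyle{8x11single}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\post}[1]{\langle #1 \rangle_{\rm post}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{The weak phase $\gamma$ from pairs of $B$ decays, and the limit on its
accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
For any self-tagging decay $B \to DX$, a weighted sum over pairs of $B^+$ and
$B^-$ events has a mean whose phase is exactly $2\gamma$.  No model, binning, or
coherence factor for the $B$ decay is required.  If the $b \to u$ amplitude
contains $n$ unknown couplings and by itself would give $S$ events of each
charge, no analysis of the rates has a squared error, averaged over couplings
and $\gamma$, below $1/(4S) + n/(8S^2)$.  The pair sum reaches this value with
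$S$ replaced by $\eta S$, where the efficiency $\eta$ tends to 1 for an ideal
$D$ sample.  The yield needed to measure $\gamma$ thus grows only as $\sqrt{n}$.
\end{abstract}

\maketitle

\section{Introduction}

In 2003 Rosner \cite{Rosner} reviewed what $B$ decays could say about the
Cabibbo-Kobayashi-Maskawa (CKM) phase $\gamma$.  Ratios of rates in
$B \to K\pi$ and $B \to D_{CP}K$ gave one-sided $1\sigma$ bounds, all limited by
statistics, and he estimated the accuracy that larger samples might bring.  The
interference of $b \to c$ and $b \to u$ amplitudes in $B \to DK$
\cite{GLW,ADS,GGSZ} has since become the method of choice.  The latest LHCb
combination gives $\gamma = (63.2^{+2.3}_{-2.2})^\circ$ \cite{LHCb}.

Most recent work on methods concerns the $D$ decay.  Its phase space can be
treated with optimized bins \cite{BP}, with weight functions
\cite{Poluektov,BESLHCb}, or with normalizing flows \cite{Flows}.  Multibody $B$
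decays are harder, because no control sample supplies the strong phase of the
$b \to u$ amplitude.  Three approaches are in use or have been proposed:
\begin{itemize}
\item integration over the $B$ phase space \cite{Gronau}, which dilutes the
interference by a coherence factor;
\item a fit to an amplitude model \cite{APS,Gershon}, which carries a model
error;
\item the double Dalitz plot method \cite{GP,CGP}, which is the closest to the
present work.  It is model independent, but it divides the $B$ phase space into
bins, fits four parameters in each, and needs an assumed $b \to u$ amplitude to
choose the bins well.
\end{itemize}
Ref.\ \cite{Poluektov} suggested replacing these bins by Fourier weights, again
built from an assumed relative phase.

We show here that the $b \to u$ amplitude need not be assumed or fitted.  It
drops out of the phase of a correlation between $B^+$ and $B^-$ events.  We also
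find the best accuracy that any analysis can have when this amplitude is
unknown, and show that the correlation attains it for an ideal $D$ sample.  To
our knowledge both results are new.  We analyze no data and quote no new value
of $\gamma$.

Several ideas are borrowed.  Sums over pairs of events are used to search for CP
violation in the energy test \cite{Williams}, which does not measure a phase.
Our construction resembles heterodyne interferometry, with the $b \to c$
amplitude as the local oscillator.  In that setting Tsang \cite{Tsang} showed
that the information in separate measurements of weak thermal light is quadratic
in the intensity.  A variance with a term proportional to the number of nuisance
parameters is familiar from Gaussian instrumental-variable models \cite{Bekker}.
The limit derived below holds for Poisson events at every intensity.

Section 2 fixes the rates and a measure of accuracy.  The pair sum and its error
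are obtained in Sec.\ 3, and the general limit in Sec.\ 4.  In Sec.\ 5 the pair
sum is compared with this limit and with binned methods.  Backgrounds and charm
inputs are treated in Sec.\ 6, and Sec.\ 7 collects the results.

\section{Rates in $B \to DX$}

\subsection{The interference term}

Let $x$ label the channel $X$ and the kinematics of $B^- \to DX^-$, and let $d$
label the $D$ decay.  A $B^+$ event is given the labels of its CP conjugate.
Self-tagging decays such as $B^0 \to DK^+\pi^-$ are treated in the same way.
Integrals include sums over discrete labels.

Denote the $b \to c$ and $b \to u$ amplitudes, without their weak phase, by
$A_c(x)$ and $A_u(x)$.  Denote the $D^0$ and $\bar D^0$ decay amplitudes by
$A_D(d)$ and $\bar A_D(d)$.  The expected densities of events are
\begin{equation}
\lambda_\pm(x,d) = |A_c A_D + e^{\pm i\gamma} A_u \bar A_D|^2
 = aF + b\bar F + 2\,\re (e^{\pm i\gamma}\, w\, C)~, \label{rate}
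\end{equation}
where
\begin{equation}
a = |A_c|^2,~~ b = |A_u|^2,~~ w = A_c^* A_u;\qquad
F = |A_D|^2,~~ \bar F = |\bar A_D|^2,~~ C = A_D^* \bar A_D~.
\end{equation}
The last form in Eq.\ (\ref{rate}) remains valid if some variables are binned or
unobserved.  In that case $|w|^2 \le ab$ and $|C|^2 \le F\bar F$.  For binned
$D$ decays, $F$, $\bar F$, and $C$ are given by the usual measured quantities
$K_i$, $c_i$, and $s_i$ \cite{GGSZ,BP}.  We normalize $\int \bar F = 1$ over the
$D$ decays that are used.  Then
\begin{equation}
S = \int b(x)\,dx
\end{equation}
is the number of events of each charge that $A_u$ alone would produce.  For $N$
two-body decays of each charge and an amplitude ratio $r$, $S \simeq r^2 N$.

We assume that the two charges give independent Poisson samples.  Mixing and CP
violation in the $D$ decay are neglected.  The efficiency is taken to be CP
symmetric and to factorize in $x$ and $d$, so that it can be absorbed in the
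amplitudes.  The functions $F$, $\bar F$, and $C$ are regarded as known until
Sec.\ 6.  As in other $B \to DK$ methods, $\gamma$ is determined modulo $\pi$.

\subsection{A measure of accuracy}

Any complex function $T$ of the data defines an estimate
$\hat\gamma = \frac12 \arg T$.  Linear propagation of errors assigns it the
squared error
\begin{equation}
\sigma^2(T) = \frac{\av{(\im e^{-2i\gamma}T)^2}}{4\,\av{\re e^{-2i\gamma}T}^2}~.
\label{merit}
\end{equation}
Every estimator is covered by the choice $T = e^{2i\hat\gamma}$.  With
$\Delta = \hat\gamma - \gamma$ one then has
$\sigma^2 = \av{\sin^2 2\Delta}/(4\av{\cos 2\Delta}^2)$, which reduces to
$\av{\Delta^2}$ for small errors.

Brackets denote an average over the data and, where stated, over parameters.  By
the {\it phase average} we mean the replacement $A_u \to e^{i\theta}A_u$, with
$\theta$ uniform in $[0,2\pi)$ and $\gamma$ uniform in $[0,\pi)$.  The angles
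$\theta_\pm = \theta \pm \gamma$ are then independent and uniform modulo $2\pi$.

We shall use Campbell's formulas \cite{Kingman}.  For a Poisson sample of
density $\lambda$, a sum of $f$ over the events has mean $\int f\lambda$, and
two such sums have covariance $\int f f'\lambda$.

\section{$\gamma$ from pairs of events}

\subsection{Weights for the $D$ decay}

Choose $\rho > 0$, of the order of $|A_u/A_c|$, and put $G = F + \rho^2\bar F$.
In the scalar product $(f,g) = \int f^* g/G$, let $C_\perp$ be the part of $C$
orthogonal to $F$, $\bar F$, and $C^*$.  Define
\begin{equation}
\eta = (C_\perp,C_\perp)~,\qquad u(d) = \frac{C_\perp^*}{\eta\, G}~. \label{eta}
\end{equation}
We require $\eta > 0$.  This holds if $F$, $\bar F$, $\re C$, and $\im C$ are
linearly independent; CP eigenstates alone, for which $C$ is real, are not
enough.  By construction
\begin{equation}
\int uF = \int u\bar F = \int uC^* = 0~,\qquad \int uC = 1~,\qquad
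\int |u|^2 G = \frac1\eta~. \label{ucond}
\end{equation}
It follows from Eq.\ (\ref{rate}) that
\begin{equation}
\int u(d)\,\lambda_\pm(x,d)\,{\rm d}d = e^{\pm i\gamma}\, w(x)~. \label{proj}
\end{equation}

The number $\eta$ depends only on the $D$ sample and on $\rho$, and
$\eta \le \int |C|^2/G \le 1$.  Call the $D$ sample {\it ideal} if it is fully
coherent ($|C|^2 = F\bar F$, with $F>0$) and if $\arg C$ is uniformly
distributed at each value of $\bar F/F$.  Then $C_\perp = C$, and
\begin{equation}
\eta = \int \frac{F\bar F}{F + \rho^2\bar F} \;\to\; 1 \quad {\rm as} \quad
\rho \to 0~. \label{ideal}
\end{equation}

\subsection{The pair sum}

Take any $n$ functions $h_j(x)$, chosen independently of the data.  Normalize
them with a reference density $a_0(x)$, so that
$\int h_j^* h_l\, a_0 = \delta_{jl}$.  They may be resonance shapes,
polynomials, or indicators of bins.  Form the sums
$Z_j^\pm = \sum h_j^*(x)\,u(d)$ over the $B^\pm$ events, and define
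\begin{equation}
T_{\rm pair} = \sum_{j=1}^n Z_j^+ Z_j^{-*}
 = \sum_{p \in B^+}\,\sum_{q \in B^-} k(x_p,x_q)\,u(d_p)\,u(d_q)^*~,\qquad
k(x,x') = \sum_j h_j^*(x)h_j(x')~. \label{pair}
\end{equation}
Equation (\ref{proj}) gives $\av{Z_j^\pm} = e^{\pm i\gamma} m_j$, with
$m_j = \int h_j^* w$.  The two samples are independent, so
\begin{equation}
\av{T_{\rm pair}} = e^{2i\gamma}\, S_h~,\qquad S_h = \sum_j |m_j|^2~.
\label{mean}
\end{equation}

This is our first result.  It is exact for all $B$ decay amplitudes and any
number of events.  The strong phase of each $m_j$ cancels between the two
charges, so all terms add with the same phase even if the integrated
interference $\int w$ vanishes.  A poor choice of $h_j$ or $a_0$ can lower the
precision, but it cannot change the phase of the mean.

\subsection{The statistical error}

Write $e^{\mp i\gamma}Z_j^\pm = m_j + \xi_j^\pm$.  Then
\begin{equation}
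e^{-2i\gamma}T_{\rm pair} - S_h = \sum_j m_j^*\xi_j^+ + \sum_j m_j\xi_j^{-*}
 + \sum_j \xi_j^+\xi_j^{-*}~. \label{three}
\end{equation}
Since $\xi^+$ and $\xi^-$ are independent and have zero mean, the three terms
are uncorrelated, in both their real and imaginary parts.  Put
$v_\pm(x) = \int |u|^2\lambda_\pm\,{\rm d}d$,
$p_\pm(x) = \int u^2\lambda_\pm\,{\rm d}d$, and $H = \sum_j m_j h_j$.
Campbell's formulas give
\begin{align}
\av{|\textstyle\sum m_j^*\xi_j^\pm|^2} &= \int |H|^2 v_\pm~, &
\av{|\textstyle\sum \xi_j^+\xi_j^{-*}|^2} &= \iint |k|^2\, v_+(x)v_-(x')~,
\label{abs} \\
\av{(\textstyle\sum m_j^*\xi_j^\pm)^2} &= e^{\mp 2i\gamma}\int H^{*2}p_\pm~, &
\av{(\textstyle\sum \xi_j^+\xi_j^{-*})^2} &= e^{-4i\gamma}\iint k^2\,
 p_+(x)p_-^*(x')~. \label{pseudo}
\end{align}
Orthonormality implies $\int |H|^2 a_0 = S_h$ and
$\iint |k|^2 a_0(x)a_0(x') = n$.  By Eq.\ (\ref{ucond}), the part of $v_\pm$
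without interference is
\begin{equation}
v(x) = \int |u|^2(aF + b\bar F)\,{\rm d}d
 = \frac1\eta\left[(1-t)\,a + t\,\frac{b}{\rho^2}\right]~,\qquad
t = \eta\rho^2\!\int |u|^2\bar F \in [0,1]~. \label{v}
\end{equation}

Suppose now that $a \le a_0$ and $b \le \rho^2 a_0$, so that $v \le a_0/\eta$.
Since $\lambda_\pm \le 2(aF + b\bar F)$, we have $v_\pm \le 2a_0/\eta$.  The mean
square modulus of (\ref{three}) is therefore at most $4S_h/\eta + 4n/\eta^2$.
For any complex $\zeta = |\zeta|e^{i\phi}$, the triangle inequality gives
$|e^{i\phi} - 1| \le 2|\zeta - 1|$, that is, $|\sin(\phi/2)| \le |\zeta - 1|$.
Taking $\zeta = e^{-2i\gamma}T_{\rm pair}/S_h$, we find
\begin{equation}
\av{\sin^2(\hat\gamma - \gamma)} \le \frac{4}{\eta S_h}
 + \frac{4n}{(\eta S_h)^2} \label{finite}
\end{equation}
for every $\gamma$, every such amplitude, and every sample size.

Sharp constants follow from the phase average.  Under it the expressions
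(\ref{pseudo}) carry the factors $e^{-2i\theta_\pm}$ and
$e^{-2i\theta_+}e^{2i\theta_-}$.  The functions $p_\pm$ contain only the
harmonics $1$, $e^{i\theta_\pm}$, and $e^{-i\theta_\pm}$, so both expressions
average to zero.  In (\ref{abs}), $v_+$ and $v_-$ average independently to $v$.
Using $(\im\zeta)^2 = (|\zeta|^2 - \re\zeta^2)/2$, we obtain
\begin{equation}
\av{(\im e^{-2i\gamma}T_{\rm pair})^2} = \int |H|^2 v
 + \frac12 \iint |k|^2\, v(x)v(x')~. \label{imvar}
\end{equation}
With $v \le a_0/\eta$ this gives
\begin{equation}
\sigma^2(T_{\rm pair}) \le \sigma_0^2(\eta S_h,n)~,\qquad
\sigma_0^2(S,n) \equiv \frac{1}{4S} + \frac{n}{8S^2}~. \label{upper}
\end{equation}
For an ideal $D$ sample $p_\pm = 0$ and $v_\pm = v$ identically.  Equations
(\ref{imvar}) and (\ref{upper}) then hold without the phase average.

\section{A limit on the accuracy of any method}

\subsection{The bound}

Consider two independent Poisson samples with densities
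\begin{equation}
\lambda_\pm(y) = |\psi_\pm(y)|^2~,\qquad \psi_\pm = P + e^{\pm i\gamma}U~,\qquad
U(y) = \sum_{j=1}^n z_j\varphi_j(y)~. \label{general}
\end{equation}
Here $P$ is any square-integrable amplitude and the $\varphi_j$ are any
orthonormal functions.  Both are known to the analyst, while the complex
couplings $z_j$ are not.  For $B \to DX$ one has $y = (x,d)$, $P = A_cA_D$, and
$U = A_u\bar A_D$.  The tree-penguin interference in self-tagging
$B \to K\pi$ decays \cite{Rosner} also has this form.

To express ignorance of the couplings, take them to be independent complex
Gaussian variables with zero mean and $\av{|z_j|^2} = \nu = S/n$.  The mean yield
$\av{\int |U|^2}$ is then $S$.  Take $\gamma$ uniform in $[0,\pi)$.  We shall
prove that, in this ensemble, {\it every} function $T$ of the data with finite
mean square satisfies
\begin{equation}
\sigma^2(T) \ge \sigma_0^2(S,n) = \frac{1}{4S} + \frac{n}{8S^2}~. \label{limit}
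\end{equation}
No expansion in $|U/P|$ and no Gaussian approximation for the data is made.
Binning, unobserved variables, and added backgrounds of fixed density only
degrade the data, so the bound applies to them too.

Let $p_\gamma$ be the probability density of the data after averaging over $z$,
and let $s = \partial_\gamma \ln p_\gamma$.  The density has period $\pi$ in
$\gamma$, because $z$ and $-z$ are equally likely.  Hence
$\partial_\gamma[p_\gamma\,\im e^{-2i\gamma}T]$ integrates to zero over
$[0,\pi)$, and
\begin{equation}
\av{s\;\im e^{-2i\gamma}T} = 2\av{\re e^{-2i\gamma}T}~,\qquad {\rm so~that}
\qquad \sigma^2(T) \ge 1/\av{s^2} \label{CR}
\end{equation}
by the Schwarz inequality.  This is a periodic form of the van Trees argument
\cite{GL}.  It remains to bound $\av{s^2}$.

\subsection{An identity for $s$}

The likelihood of one sample is $e^{-\int\lambda_\pm}\prod_i\lambda_\pm(y_i)$.
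It can be written as $e^{-|z|^2}|\Phi_\pm(z)|^2$, with
\begin{equation}
\Phi_\pm(z) = \exp\left(-\frac12\int |P|^2 - e^{\pm i\gamma}\int P^*U\right)
 \prod_i \psi_\pm(y_i)~.
\end{equation}
The essential point is that $\Phi_\pm$ is {\it holomorphic} in $z$.  The joint
density of the couplings and the data is
\begin{equation}
(\pi\nu)^{-n}\,e^{-\Lambda|z|^2}\,|\Phi_+\Phi_-|^2~,\qquad
\Lambda = 2 + 1/\nu~. \label{joint}
\end{equation}
Let $\post{\cdots}$ denote the average over $z$ with this weight, at fixed data
and $\gamma$.  Define $\ell_j^\pm = (\partial\Phi_\pm/\partial z_j)/\Phi_\pm$,
and write $z\cdot\ell = \sum_j z_j\ell_j$.  Since $\Phi_\pm$ depends on $\gamma$
and $z$ only through $e^{\pm i\gamma}z$, we have
$\partial_\gamma\Phi_\pm = \pm i\,(z\cdot\ell^\pm)\,\Phi_\pm$.  Therefore
\begin{equation}
s = -2\,\im \post{z\cdot\ell^+ - z\cdot\ell^-}~. \label{score}
\end{equation}

Now consider the function
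$e^{-\Lambda|z|^2}(\partial\Phi_+/\partial z_j)\,\Phi_-\,(\Phi_+\Phi_-)^*$.  It
is smooth and decreases rapidly, because each $\Phi_\pm$ is a polynomial times
the exponential of a linear function.  Its derivative with respect to $z_j^*$
thus integrates to zero.  That derivative acts only on the Gaussian and on the
last factor.  The same is true with $+$ and $-$ exchanged, so
\begin{equation}
\Lambda\post{z_j\ell_j^\pm} = \post{\ell_j^\pm\,(\ell_j^+ + \ell_j^-)^*}~.
\end{equation}
Summing over $j$, taking imaginary parts, and using Eq.\ (\ref{score}), we find
\begin{equation}
s = -\frac{4}{\Lambda}\,\post{\im \ell^+\!\cdot\ell^{-*}}~,\qquad {\rm and~hence}
\qquad \av{s^2} \le \frac{16}{\Lambda^2}\,\av{(\im \ell^+\!\cdot\ell^{-*})^2}~.
\label{jensen}
\end{equation}
The last step is Jensen's inequality.

\subsection{The mean square of $s$}

At fixed $z$ and $\gamma$, each $\ell_j^\pm$ is a Poisson sum:
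\begin{equation}
\ell_j^\pm = e^{\pm i\gamma}\left[\sum_i\frac{\varphi_j(y_i)}{\psi_\pm(y_i)}
 - \int P^*\varphi_j\right]~.
\end{equation}
For almost every $z$, $\psi_\pm$ is nonzero almost everywhere on the support of
the $\varphi_j$.  By Campbell's formulas the mean of $\ell_j^\pm$ is
$\int\varphi_jU^* = z_j^*$.  The fluctuations $g^\pm = \ell^\pm - z^*$ are
independent and obey
\begin{equation}
\av{g_j^\pm g_l^{\pm *}} = \delta_{jl}~,\qquad
\av{g_j^\pm g_l^\pm} = \chi_{jl}^\pm \equiv e^{\pm 2i\gamma}\int
 \varphi_j\varphi_l\,\frac{\psi_\pm^*}{\psi_\pm}~. \label{gcov}
\end{equation}
The quantity in Eq.\ (\ref{jensen}) is a sum of three uncorrelated terms,
\begin{equation}
\im\ell^+\!\cdot\ell^{-*} = \im z\cdot g^+ - \im z\cdot g^-
 + \im g^+\!\cdot g^{-*}~,
\end{equation}
whose mean squares are
\begin{align}
\av{(\im z\cdot g^\pm)^2} &= \frac12\int\left[\,|U|^2 - \re
 \frac{\zeta_\pm^2\,(P+\zeta_\pm)^*}{P+\zeta_\pm}\right]~,\qquad
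 \zeta_\pm = e^{\pm i\gamma}U~, \label{lin} \\
\av{(\im g^+\!\cdot g^{-*})^2} &= \frac12\Big[\,n - \re\sum_{j,l}
 \chi_{jl}^+\chi_{jl}^{-*}\Big]~. \label{quad}
\end{align}
The ensemble is invariant under $z \to e^{i\theta}z$, so we may take the phase
average of both.

In Eq.\ (\ref{lin}), expand $1/(P+\zeta)$ in powers of $\zeta/P$ or of
$P/\zeta$, whichever converges.  The average of $\zeta^2(P+\zeta)^*/(P+\zeta)$
over the phase of $\zeta$ is then seen to be $0$ for $|\zeta| < |P|$ and
$|\zeta|^2 - |P|^2$ for $|\zeta| > |P|$.  For $|\zeta| = |P|$ the expression
equals $\zeta P^*$ and also averages to zero.  Thus (\ref{lin}) averages to
\begin{equation}
\frac12\int \min(|P|^2,|U|^2) \le \frac12\,|z|^2~. \label{min}
\end{equation}

In Eq.\ (\ref{quad}), the rotation gives
$\chi^\pm = e^{-2i\theta}X(\theta_\pm)$.  The matrix function
\begin{equation}
X_{jl}(\tau) = e^{2i\tau}\int\varphi_j\varphi_l\,
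 \frac{(P+e^{i\tau}U)^*}{P+e^{i\tau}U}
\end{equation}
is the same for the two charges, and $\theta_+$ and $\theta_-$ are independent.
The sum in (\ref{quad}) therefore averages to $\sum_{j,l}|X^{\rm av}_{jl}|^2
\ge 0$, where $X^{\rm av}$ is the mean of $X$ over $\tau$.  So (\ref{quad})
averages to at most $n/2$.

Collecting these terms, with $\av{|z|^2} = S$ and $\Lambda = (2S+n)/S$, we have
\begin{equation}
\av{s^2} \le \frac{16}{\Lambda^2}\left(S + \frac n2\right) = \frac{8S^2}{2S+n}
 = \frac{1}{\sigma_0^2(S,n)}~. \label{info}
\end{equation}
Together with Eq.\ (\ref{CR}), this proves Eq.\ (\ref{limit}).

\subsection{Related bounds}

\begin{itemize}

\item {\it The error of an estimator.}  Put $T = e^{2i\hat\gamma}$ in
(\ref{limit}) and use $\av{\sin^2 2\Delta} \le 1 - \av{\cos 2\Delta}^2$.  Then
\begin{equation}
\av{\sin^2(\hat\gamma-\gamma)} \ge \frac12\left[1 -
 (1 + 4\sigma_0^2)^{-1/2}\right]~. \label{risk}
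\end{equation}
The right side is close to $\sigma_0^2$ when $\sigma_0$ is small.  It tends to
$1/2$, the value for a random guess, when $\sigma_0$ is large.

\item {\it A single value of $\gamma$.}  Equation (\ref{min}) used only the
average over $\theta$.  Bessel's inequality gives
$\sum_{j,l}|\chi_{jl}^\pm|^2 \le n$, so (\ref{quad}) never exceeds $n$.  The
Fisher information at any one value of $\gamma$ is therefore at most
$16(S+n)/\Lambda^2 \le 2/\sigma_0^2$.

\item {\it An amplitude known up to its overall phase.}  At fixed $z$ the
$\gamma$ derivative of the log-likelihood is $-2\,\im z\cdot(g^+ - g^-)$.  By
(\ref{min}), its phase-averaged mean square is at most $4|z|^2$.  Averaging the
likelihood over $\theta$ cannot increase this.  For any given amplitude with
$\int|U|^2 = S$, the phase-averaged error thus obeys
\begin{equation}
\sigma^2(T) \ge \frac{1}{4S}~. \label{known}
\end{equation}

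\item {\it The couplings.}  The derivative of the logarithm of (\ref{joint}) with
respect to $z_j$ is $-z_j^*/\nu + g_j^+ + g_j^-$, whose mean square modulus is
$\Lambda$.  For any estimate $\hat z_j$, integration by parts shows that the
product of this derivative with $\hat z_j - z_j$ has mean 1.  By the Schwarz
inequality, even if $\gamma$ is known,
\begin{equation}
\frac{\av{|\hat z_j - z_j|^2}}{\av{|z_j|^2}} \ge \frac{1}{\nu\Lambda}
 = \frac{1}{1 + 2S/n}~. \label{coupl}
\end{equation}

\end{itemize}

\section{Pairs vs.\ bins}

\subsection{The pair sum reaches the limit}

Return to $B \to DX$, with $A_u = \sum_j z_j\varphi_j(x)$ drawn from the ensemble
of Sec.\ 4.  Suppose that $A_c$ is known, for example from flavor-specific $D$
decays, and is nonzero almost everywhere.  Choose $h_j = \varphi_j/A_c$ and
$a_0 = a$.  Then $m_j = z_j$, $S_h = |z|^2$, and $|H|^2 = b/a$.  Choose $\rho$
so that $2\av{b(x)} \le \rho^2a(x)$ for all $x$.

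By Eq.\ (\ref{v}), $v = (a/\eta)(1 - t + tY)$, where $Y = b/(\rho^2a)$ has mean
at most $1/2$.  Gaussian amplitudes satisfy
$\av{b(x)b(x')} \le 2\av{b(x)}\av{b(x')}$.  It follows that
\begin{equation}
\av{|H|^2v} \le \frac{\av{b}}{\eta}~,\qquad
\av{v(x)v(x')} \le \frac{a(x)a(x')}{\eta^2}\left[(1-t)^2 + t(1-t)
 + \frac{t^2}{2}\right] \le \frac{a(x)a(x')}{\eta^2}~.
\end{equation}
The ensemble average of (\ref{imvar}) is then at most $S/\eta + n/(2\eta^2)$,
while $\av{\re e^{-2i\gamma}T_{\rm pair}} = S$.  Combining this with
(\ref{limit}) gives our main result:
\begin{equation}
\frac{1}{4S} + \frac{n}{8S^2} \;\le\; \inf_T \sigma^2(T) \;\le\;
\sigma^2(T_{\rm pair}) \;\le\; \frac{1}{4\eta S} + \frac{n}{8\eta^2S^2}~.
\label{main}
\end{equation}
For any $D$ sample, the error of the pair sum is within a factor $1/\eta$ of the
best possible, whatever $S$ and $n$ may be.  For an ideal $D$ sample the two
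sides coincide as $\rho \to 0$, by Eq.\ (\ref{ideal}).  Neither constant in
(\ref{limit}) can therefore be improved.  The knowledge of $A_c$ and $\varphi_j$
was used only to reach this precision; Eq.\ (\ref{mean}) does not depend on it.

A similar statement holds for one fixed amplitude of arbitrary form, provided
$X$ is fully reconstructed and $b \le \rho^2a$.  Let $a_0 = a$, and take the
first $n$ members of any complete orthonormal set $h_j$.  As the sample grows,
let $n \to \infty$ with $n/S \to 0$.  Parseval's identity and
$\int|w|^2/a = S$ give $S_h/S \to 1$, and Eq.\ (\ref{upper}) becomes
\begin{equation}
\sigma^2(T_{\rm pair}) \le \frac{1 + o(1)}{4\eta S}~. \label{free}
\end{equation}
Apart from $\eta$, this equals the bound (\ref{known}) for an analyst who knows
the shape of $A_u$ exactly.  If the $h_j$ are instead indicators of fixed bins,
$S_h/S$ is the binning factor $Q^2$ of Ref.\ \cite{CGP}.  With a single bin it is
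the square of the coherence factor.  Both losses are absent from Eq.\
(\ref{free}).

\subsection{The number of events required}

Let $S$ and $n$ vary, with $\eta$ bounded away from zero.  In the ensemble,
$\gamma$ can be determined with vanishing error {\it if and only if}
\begin{equation}
S/\sqrt{n} \to \infty~. \label{threshold}
\end{equation}
Necessity follows from Eq.\ (\ref{risk}).  For sufficiency, the estimates above
bound the mean square modulus of (\ref{three}) by $2S/\eta + n/\eta^2$, which is
$o(S^2)$.  The Chernoff bound shows that $S_h = |z|^2$ is below $\epsilon S$
with probability at most $(e\epsilon)^n \le e\epsilon$, for $\epsilon < 1/e$.
Hence $e^{-2i\gamma}T_{\rm pair}/S_h \to 1$ in probability.

The range $\sqrt n \ll S \ll n$ is of particular interest.  There Eq.\
(\ref{coupl}) shows that no estimate of any coupling does appreciably better
than the guess $\hat z_j = 0$.  The strong amplitude cannot be reconstructed,
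and yet the pair sum measures the weak phase accurately.

\subsection{A fixed number of bins}

Suppose that an analysis records only which of $M$ bins contains $x$, while
keeping all information about $d$.  The bins may depend on $A_c$ and on the
$\varphi_j$, but not on the unknown couplings.  Let $a_m$, $b_m$, and $w_m$ be
the integrals of $a$, $b$, and $w$ over bin $m$.

The rate in that bin has the form $R + R'\cos(\theta_\pm + {\rm const})$, with
$R = a_mF + b_m\bar F$ and $R' = 2|w_mC| \le R$.  Its phase-averaged Fisher
information is
\begin{equation}
\frac{1}{2\pi}\int_0^{2\pi}\frac{R'^2\sin^2\tau}{R + R'\cos\tau}\,d\tau
 = R - \sqrt{R^2 - R'^2} \le \frac{R'^2}{R} \le \frac{4|w_m|^2\bar F}{a_m}~.
\end{equation}
Summing over $d$, $m$, and the two charges gives $8\sum_m|w_m|^2/a_m$.  By
Bessel's inequality,
$\av{|w_m|^2} = \nu\sum_j|\int_m A_c^*\varphi_j|^2 \le \nu a_m$.  Averaging the
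likelihood over $z$ cannot increase the information, so $\av{s^2} \le 8M\nu$.
Equation (\ref{CR}) then shows that any fit to these bins has
\begin{equation}
\sigma^2 \ge \frac{n}{8MS}~. \label{bins}
\end{equation}
At fixed $M$ the required yield grows as $n$, compared with $\sqrt n$ for the
pair sum.  Table 1 evaluates the bounds for three hypothetical samples.

\begin{table}
\caption{Bounds on $\sigma$ from Eqs.\ (\ref{main}) and (\ref{bins}) for
$S = 400$ and an assumed $\eta = 0.7$.  The binned entries are the larger of
(\ref{limit}) and (\ref{bins}).  These are values of the formulas, not forecasts
for an experiment.}
\begin{tabular}{c c c c c} \hline
Couplings $n$ & Any method & Pair sum & One bin & 20 bins \\ \hline
20   & $\ge 1.4^\circ$ & $\le 1.8^\circ$ & $\ge 4.5^\circ$ & $\ge 1.4^\circ$ \\
400  & $\ge 1.7^\circ$ & $\le 2.3^\circ$ & $\ge 20^\circ$  & $\ge 4.5^\circ$ \\
4000 & $\ge 3.5^\circ$ & $\le 4.9^\circ$ & $\ge 64^\circ$  & $\ge 14^\circ$ \\
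\hline
\end{tabular}
\end{table}

The bound (\ref{bins}) adds nothing once $M$ is comparable to $n$.  For a decay
with a few resonances, such as $B^0 \to DK^+\pi^-$, the optimized bins of Ref.\
\cite{CGP} may therefore already be close to the limit.  The advantage there is
that no couplings need be assumed and no binning loss remains.  The large gains
arise for final states of higher multiplicity and for sums over many channels.

\section{Backgrounds and charm inputs}

Equation (\ref{mean}) survives several experimental effects exactly.
\begin{itemize}

\item A background containing a pure $D^0$ or $\bar D^0$ adds a multiple of $F$
or $\bar F$ to the rate, and $u$ removes it.  Its distribution in $x$ and its
charge asymmetry need not be known.  Any other background of known shape in $d$
is removed by making $C_\perp$ orthogonal to that shape as well.  Backgrounds do
increase $v_\pm$, and hence the error.

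\item Partially reconstructed decays with the same weak phase, and any CP
symmetric smearing of $x$, only change the functions $a$, $b$, and $w$.

\item An overall production or detection asymmetry multiplies
$\av{T_{\rm pair}}$ by a positive number.

\end{itemize}

Errors in the strong phases of the $D$ decay do shift the result.  Suppose that
$F$ and $\bar F$ are correct, but that the true $C$ gives
$\int uC = 1 + \epsilon_1$ and $\int uC^* = \epsilon_2$.  For real $h_j$ one then
has $\av{Z_j^\pm} = (1+\epsilon_1)e^{\pm i\gamma}m_j
+ \epsilon_2e^{\mp i\gamma}m_j^*$, and
\begin{equation}
\frac{\av{T_{\rm pair}}}{S_h} = |1+\epsilon_1|^2e^{2i\gamma}
 + 2\,\re[(1+\epsilon_1)\,\epsilon_2^*\,q] + |\epsilon_2|^2e^{-2i\gamma}~,\qquad
q = \frac{\sum_j m_j^2}{\sum_j|m_j|^2}~.
\end{equation}
To first order the shift is
\begin{equation}
\delta\gamma = -\sin 2\gamma\;\re(\epsilon_2^*\,q)~.
\end{equation}
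A two-body decay has $|q| = 1$.  If instead there are $n$ terms of equal size
with independent uniform phases, $\av{|q|^2} = 1/n$.  The variation of the strong
phase, which spoils an integrated analysis, thus suppresses this systematic error
in the pair sum.

\section{Summary}

We have studied the determination of $\gamma$ when the $b \to u$ amplitude is
unknown.  In terms of the yield $S$ of that amplitude and its number of couplings
$n$, the results are as follows.

\begin{itemize}

\item The mean of the pair sum (\ref{pair}) has phase $2\gamma$ for any
self-tagging $B \to DX$ decay.  Equation (\ref{finite}) bounds its error at any
sample size.

\item No analysis of rates of the form (\ref{general}) has an average squared
error below $1/(4S) + n/(8S^2)$.

\item The pair sum attains this expression with $S$ replaced by $\eta S$.  For a
fixed amplitude and a large sample, it loses nothing to a coherence factor or to
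binning of the $B$ decay.

\item The weak phase can be measured when $S \gg \sqrt n$, and not otherwise.
Reconstructing the amplitude, or using a fixed number of bins, requires $S$ at
least of order $n$.

\end{itemize}

The bound (\ref{limit}) is an average over couplings and $\gamma$, and it does
not cover time-dependent measurements.  It is attained exactly only for an ideal
$D$ sample and a small ratio $|A_u/A_c|$.  For real $D$ modes we have located the
optimum only within the interval (\ref{main}).  The gain in practice will depend
on $\eta$, which can be computed from measured charm parameters with Eq.\
(\ref{eta}), and on the yields and backgrounds of the multibody channels.

\end{document}
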